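\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{On the Lindeberg theorem for mixing arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
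\keywords{Central limit theorem; Connectivity; Infinite divisibility; Interlaced mixing; Lindeberg condition; Maximal correlation; Spectral gap}
\subjclass[2020]{60F05; 60E07; 05C50}

\begin{document}

\begin{abstract}
We study mixing triangular arrays that satisfy the Lindeberg condition, and we answer a question of Janson:
\begin{center}
``\emph{Does Peligrad's central limit theorem remain true if the sum of the variances\\ is allowed to be much larger than the variance of the sum}?''
\end{center}
The answer is no, even for uniformly small summands, stationary rows and arbitrarily fast interlaced $\rho$-mixing. The possible limits are exactly the centered infinitely divisible laws with variance at most one. Among the Bradley--Bryc mixing conditions, only those implying direct or reversed $\varphi$-mixing suffice for a Gaussian limit. The proof turns mixing into a connectivity property of a weighted graph. For arrays indexed by graphs with a large enough spectral gap, infinite divisibility is lost too, and every centered law with variance at most one occurs.
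\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\{X_{ni}: 1\le i\le N_n,\ n\ge1\}$ be a triangular array of centered square-integrable random variables. Write $S_n$ for the $n$th row sum and assume that $\sigma_n^2:=\Var S_n>0$. For independent rows, the central limit theorem (CLT) $S_n/\sigma_n\xrightarrow{d}\cN(0,1)$ follows from the \emph{Lindeberg condition}
\begin{equation}\tag{L}\label{L}
\frac1{\sigma_n^2}\sum_i\E\big[X_{ni}^2\mathbf 1_{\{|X_{ni}|>\eps\sigma_n\}}\big]\longrightarrow0\qquad\text{for every }\eps>0.
\end{equation}
Extensions to dependent rows commonly add the \emph{variance condition}
\begin{equation}\tag{V}\label{V}
\sum_i\Var X_{ni}=O(\sigma_n^2),
\end{equation}
which excludes large cancellations between summands. This is the case for Orey's theorem on $m$-dependent arrays \cite{Orey}, and for the following theorem of Peligrad \cite{Pel}, restated in Theorem~\ref{t:known} below:
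\begin{quote}\it
A strongly mixing array satisfying \eqref{L} and \eqref{V} obeys the CLT, provided the maximal correlation between two sufficiently distant, possibly interlaced, parts of a row stays bounded away from one.
\end{quote}

Janson \cite{Jan21} showed that \eqref{V} is superfluous for $m$-dependent arrays; see \cite{JPR} for rates. It is also superfluous under $\varphi$-mixing, by a theorem of Utev \cite{Utev}. In \cite[Problem 1.3]{Jan21}, Janson asks the following.

\begin{enumerate}
\item[\textbf{(Q1)}] \emph{Under which mixing conditions does \eqref{L} alone imply the CLT? In particular, does Peligrad's theorem hold without \eqref{V}?}
\end{enumerate}

We answer the second question in the negative (Theorem~\ref{t:main}) and determine all the limit laws that appear once \eqref{V} is dropped (Theorem~\ref{t:ID}). We also answer the first question within the two-parameter family of Bradley and Bryc \cite{BB}, which runs from strong mixing to $\psi$-mixing (Corollary~\ref{c:scale}).

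Our notion of reducibility and the spectral viewpoint of Theorem~\ref{t:graph} come from the work of Caravenna, Cottini and Peccati \cite{CCP} on homogeneous sums. They ask when a sum can be split into independent and individually negligible pieces. They show that the obstruction is the \emph{connectivity} of an associated weighted graph, and they detect it on the normalized Laplace spectrum. We use none of their theorems, but connectivity also appears here, in two graphs.
\begin{enumerate}
\item[(I)] \emph{The graph of views.} Its vertices are the patterns that can be observed on two distant parts of a row, and its spectral gap equals one minus their maximal correlation. A rare run of equal summands creates a jump in $S_n$, but it disconnects this graph. We reconnect the graph by adding configurations with \emph{zero sum}. These do not change $S_n$, and their cost is the failure of \eqref{V}.
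\item[(II)] \emph{The index graph.} A line can be cut cheaply, and this forces infinitely divisible limits. A graph with a large spectral gap cannot, and there the limit is arbitrary (Theorem~\ref{t:graph}).
\end{enumerate}

\begin{remark}[Related constructions]
Stationary counterexamples to the CLT under strong mixing or $\rho$-mixing are classical; see \cite{Herr,Bra87}. They do not meet the remaining hypotheses of Peligrad's theorem. Telescoping summands are the standard way of violating \eqref{V}, as in \cite[Example 5.1]{Jan21}. The link between maximal correlation and connectivity goes back to Witsenhausen \cite{Wit}. Our choice of weights is inspired by the fact that an energy landscape with no local minimum other than the ground state keeps a spectral gap at low temperature \cite{HS}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{s:main} contains the setting and the main results. Section~\ref{s:prelim} collects two known inequalities, some examples and two applications. Theorems~\ref{t:main}, \ref{t:ID} and \ref{t:graph} are proved in Sections~\ref{s:views}, \ref{s:line} and \ref{s:gap}, respectively, and stationary rows are treated in Appendix~\ref{app}. Table~A summarizes the picture.

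\begin{center}\small
\begin{tabular}{lll}
\toprule
\textbf{Dependence} & \textbf{Possible limits of $S_n/\sigma_n$} & \textbf{Location}\\
\midrule
$m$-dependent or $\varphi$-mixing & $\cN(0,1)$ & \cite{Jan21,Utev}\\
Strongly mixing, $\bar\rho^*_2(1)<1$ & $\cN(0,1)$ & \cite{Pel}, Section~\ref{ss:opt}\\
Strongly mixing, $\bar\rho^*_2(k)<1$ for some $k$ & all infinitely divisible laws & Theorems~\ref{t:main}, \ref{t:ID}\\
Mixing on graphs with $|V_n|\mu_2^{(n)}\to\infty$ & all laws & Theorem~\ref{t:graph}\\
\bottomrule
\end{tabular}

\smallskip
\textbf{Table A}: Limits under \eqref{L} without \eqref{V}, among centered laws with variance at most one.
\end{center}

\section{General setting and main results}\label{s:main}

\subsection{Preliminaries}
Let $\cA,\cB$ be $\sigma$-fields. For $p\in(1,2]$ and $a,b\in[0,1]$, set
\[
\rho_p(\cA,\cB):=\sup_{f,g}\frac{|\Cov(f,g)|}{\|f\|_p\|g\|_p},\qquad
\alpha_{a,b}(\cA,\cB):=\sup_{A,B}\frac{|\P(A\cap B)-\P(A)\P(B)|}{\P(A)^a\,\P(B)^b}.
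\]
Here $f,g$ are bounded real random variables, measurable for $\cA$ and $\cB$ respectively, $A\in\cA$, $B\in\cB$, and $0/0:=0$. For random elements $U,W$ we write $\rho_p(U,W)$ for $\rho_p(\sigma(U),\sigma(W))$.

The coefficient $\rho_2$ is the \emph{maximal correlation}, and $\rho_p\ge\rho_2$. The coefficients $\alpha_{0,0}$, $\alpha_{1,0}$ and $\alpha_{1,1}$ are the usual $\alpha$, $\varphi$ and $\psi$; see \cite{BB,Bra05}. Testing on indicators gives
\begin{equation}\label{e:compare}
\alpha_{a,b}\le\rho_p\qquad\text{whenever }\max(a,b)\le 1/p.
\end{equation}

For the $n$th row of an array and $k\ge1$, define the \emph{interlaced} coefficient
\[
\rho^*_{p,n}(k):=\max_{\dist(A,B)\ge k}\rho_p\big((X_{ni})_{i\in A},(X_{ni})_{i\in B}\big),
\]
where $A,B$ are arbitrary sets of indices, and put $\bar\rho^*_p(k):=\sup_n\rho^*_{p,n}(k)$. Similarly, $\bar\alpha_{a,b}(k)$ is the supremum over $n$ and $j$ of the coefficient $\alpha_{a,b}$ between $\sigma(X_{ni}:i\le j)$ and $\sigma(X_{ni}:i\ge j+k)$. Peligrad's mixing assumption reads
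\begin{equation}\tag{M}\label{M}
\bar\alpha_{0,0}(k)\to0\ \text{ as }k\to\infty,\qquad\text{and}\qquad\bar\rho^*_2(k_0)<1\ \text{ for some }k_0.
\end{equation}

\begin{theorem}[Peligrad; Utev]\label{t:known}
An array satisfying \eqref{L} obeys the CLT in each of the following cases:
\begin{enumerate}
\item[(a)] conditions \eqref{M} and \eqref{V} hold \cite[Theorem 2.1]{Pel};
\item[(b)] $\bar\alpha_{1,0}(k)\to0$ as $k\to\infty$ \cite{Utev}.
\end{enumerate}
\end{theorem}

\subsection{Reducibility}
We adapt the notion introduced in \cite{CCP} to pieces that are only asymptotically independent. For a set $B$ of indices, write $S_n(B):=\sum_{i\in B}X_{ni}$.

\begin{definition}\label{d:red}
An array with $\sigma_n=1$ is \emph{reducible} if there are disjoint sets of indices $B_1,\dots,B_{m_n}$, depending on $n$, such that, as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\|S_n-\sum_jS_n(B_j)\|_2\to0$;
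\item[(ii)] $\max_j\|S_n(B_j)\|_2\to0$;
\item[(iii)] $\E\prod_je^{iuS_n(B_j)}-\prod_j\E e^{iuS_n(B_j)}\to0$ for every $u\in\R$.
\end{enumerate}
Otherwise it is \emph{irreducible}.
\end{definition}

By Khinchin's theorem on independent null arrays \cite{GK}, every subsequential limit law of a reducible array is infinitely divisible. We denote by $\mathcal I$ the class of infinitely divisible laws with mean zero and variance at most one.

\subsection{Main results: arrays indexed by an interval}

\begin{theorem}\label{t:main}
Fix $p\in(1,2]$, positive numbers $r(2),r(3),\dots$, and a law $\nu\in\mathcal I$. There exists an array of centered random variables with $\sigma_n=1$ such that
\begin{enumerate}
\item[(i)] $\max_i\|X_{ni}\|_\infty\to0$, so that \eqref{L} holds;
\item[(ii)] $\bar\rho^*_p(k)\le r(k)$ for every $k\ge2$, and $\rho^*_{p,n}(2)\to0$ as $n\to\infty$;
\item[(iii)] $S_n$ converges in distribution to $\nu$.
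\end{enumerate}
If $p=2$, each row can be taken to be a segment of a strictly stationary sequence.
\end{theorem}

Take $r(k)=2^{-k}$ and let $\nu$ be the centered Poisson law with parameter one. Then \eqref{L} and \eqref{M} hold and the CLT fails, so \emph{Peligrad's theorem is false without \eqref{V}}. The next statement deals with the first part of (Q1).

\begin{corollary}\label{c:scale}
Let $a,b\in[0,1]$. Conditions \eqref{L} and $\bar\alpha_{a,b}(k)\to0$ imply the CLT if and only if $\max(a,b)=1$. If $\max(a,b)<1$, no positive rate of decay of $\bar\alpha_{a,b}(k)$ is sufficient.
\end{corollary}

The phenomenon already occurs for partial sums of a single bounded sequence.

\begin{corollary}\label{c:seq}
For $p$ and $r$ as in Theorem~\ref{t:main}, there are centered random variables $\xi_1,\xi_2,\dots$ with $|\xi_i|\le2$ and $\Var(\xi_1+\dots+\xi_N)\to\infty$, such that:
\begin{enumerate}
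\item[(i)] the coefficient $\rho_p$ between any two finite subfamilies at distance at least $k\ge2$ is at most $r(k)$;
\item[(ii)] along a subsequence, the standardized partial sums converge in distribution to the centered Poisson law with parameter one.
\end{enumerate}
\end{corollary}

Theorem~\ref{t:main} exhausts the possible limits.

\begin{theorem}\label{t:ID}
An array with $\sigma_n=1$ satisfying \eqref{L} and \eqref{M} is reducible. Consequently, the limit laws of such arrays are exactly the elements of $\mathcal I$.
\end{theorem}

\subsection{Main results: spectral conditions}
Now let the $n$th row be indexed by the vertices of a finite connected graph $G_n=(V_n,\mathcal E_n)$, and define $\rho^*_{p,n}$ using the graph distance. Write $\mu_2^{(n)}$ for the second smallest eigenvalue of the normalized Laplacian of $G_n$.

\begin{theorem}\label{t:graph}
Assume that the graphs $G_n$ have uniformly bounded degrees and that
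\begin{equation}\label{e:gap}
|V_n|\,\mu_2^{(n)}\longrightarrow\infty.
\end{equation}
Fix $p\in(1,2]$ and \emph{any} law $\nu$ with mean zero and variance at most one. There exists a centered array $\{X_{nv}:v\in V_n\}$ with $\sigma_n=1$ such that
\[
\max_v\|X_{nv}\|_\infty\to0,\qquad\rho^*_{p,n}(2)\to0,\qquad S_n\xrightarrow{d}\nu.
\]
If $\nu$ is not infinitely divisible, this array is irreducible.
\end{theorem}

Condition \eqref{e:gap} holds for expanders. It also holds for growing cubes in $\Z^d$ with $d\ge3$, where $\mu_2^{(n)}\asymp|V_n|^{-2/d}$.

\subsection{On the optimality of the results}\label{ss:opt}
\begin{enumerate}
\item[(i)] The distance $2$ in Theorem~\ref{t:main} cannot be lowered. If $\bar\rho^*_2(1)<1$, then \eqref{V} follows from Lemma~\ref{l:bradley} below, and Peligrad's theorem applies.
\item[(ii)] If $\rho^*_{p,n}(2)=0$, the rows are $1$-dependent and \eqref{L} implies the CLT. Thus Janson's theorem does not survive an arbitrarily small perturbation of $1$-dependence, measured by $\rho_p$.
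\item[(iii)] Condition \eqref{V} cannot be relaxed to $\sum_i\Var X_{ni}\le K_n\sigma_n^2$ for any $K_n\to\infty$. To see this, repeat each row of Theorem~\ref{t:main} sufficiently many times.
\item[(iv)] We do not know whether \eqref{e:gap} is necessary in Theorem~\ref{t:graph}. In particular, our results do not determine all limit laws for squares in $\Z^2$.
\end{enumerate}

\section{Preliminaries, examples and applications}\label{s:prelim}

\subsection{Two inequalities}
The first one is the commutative case of a theorem of Ricard and Xu \cite{RX}. For $p=2$ it is Pythagoras' identity.

\begin{theorem}[Ricard--Xu]\label{t:RX}
For $p\in(1,2]$, $f\in L^p$ and any sub-$\sigma$-field $\cA$,
\[
\|\E[f|\cA]\|_p^2+(p-1)\|f-\E[f|\cA]\|_p^2\le\|f\|_p^2 .
\]
\end{theorem}

The second one is due to Bradley \cite{Bra92}.

\begin{lemma}[Bradley]\label{l:bradley}
Let $Y_1,\dots,Y_m\in L^2$ and $r<1$. Suppose that $|\E UW|\le r\|U\|_2\|W\|_2$ whenever $U=\sum_{j\in J}Y_j$ and $W=\sum_{j\notin J}Y_j$. Then
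\[
\E\Big(\sum_jY_j\Big)^2\ge\frac{1-r}{1+r}\sum_j\E Y_j^2 .
\]
\end{lemma}

\begin{proof}
We have $\E(U+W)^2\ge(1-r)(\E U^2+\E W^2)\ge\frac{1-r}{1+r}\E(U-W)^2$. Average over a uniformly chosen subset $J$.
\end{proof}

\subsection{Examples}
\begin{example}\label{ex:naive}
Build a row from about $1/\delta$ independent blocks of length $\ell$. Each block equals $(1,\dots,1)/\ell$ with probability $\delta$ and vanishes otherwise. After centering, the summands are small and the sum is nearly Poisson. This is not a counterexample, because any two coordinates of a block determine each other, so that $\rho_2^*(k)=1$ for $k<\ell$.
\end{example}

\begin{example}\label{ex:descent}
To repair this, we let a block also take all values in $\{-1,0,1\}^\ell/\ell$ with zero sum. Such a word can be brought to zero by moves that affect two adjacent letters at a time, for instance
\[
(1,1,-1,-1)\to(1,0,0,-1)\to(0,1,0,-1)\to(0,0,1,-1)\to(0,0,0,0).
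\]
Two sets of positions at distance at least $2$ cannot both see the same move. We will make each word far more likely than those preceding it in such a chain. On at least one of the two sets, a rare word is then indistinguishable from a much more common one.
\end{example}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{c:scale}]
If $a=1$, then $\alpha_{a,b}\ge\alpha_{1,0}$ and Theorem~\ref{t:known}(b) applies. If $b=1$, the same holds after reversing the rows. If $\max(a,b)<1$, pick $p\in(1,2]$ with $1/p\ge\max(a,b)$. Then apply \eqref{e:compare} and Theorem~\ref{t:main} with a non-Gaussian $\nu$.
\end{proof}

\begin{remark}[A fourth moment criterion]
Under the hypotheses of Theorem~\ref{t:ID}, the convergence $\E S_n^4\to3$ implies the CLT. Indeed, every limit law is then infinitely divisible, with variance one and fourth moment at most three, and such a law is Gaussian \cite{Ariz}. Under \eqref{e:gap} this criterion fails. In Section~\ref{s:gap}, one may take $S_n$ equal to $\pm\sqrt3$ with probability $1/6$ each, and to $0$ otherwise.
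\end{remark}

\section{Mixing and graph spectra: background and proofs}\label{s:views}
Throughout this section, $p\in(1,2]$ is fixed.

\subsection{The graph of views}
Let $U,W$ be nonconstant maps on a finite probability space $(\Omega,P)$ with $P>0$. Their \emph{graph of views} is bipartite, with the values of $U$ on one side and those of $W$ on the other. Each $x\in\Omega$ contributes an edge of weight $P(x)$ between $U(x)$ and $W(x)$. The normalized adjacency matrix has off-diagonal block
\[
\frac{P(U=u,W=w)}{\sqrt{P(U=u)P(W=w)}},
\]
whose second singular value is $\rho_2(U,W)$. Hence the normalized Laplacian has spectral gap $1-\rho_2(U,W)$, and $\rho_2(U,W)<1$ exactly when the graph is connected. In Example~\ref{ex:naive} it consists of two disjoint edges.

We need $\rho_p$ to be small for many pairs $(U,W)$ at once. This follows from a monotone form of connectivity. Fix a \emph{height} $h:\Omega\to\{0,1,2,\dots\}$ that vanishes at exactly one point $o$.

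\begin{definition}
A pair $(U,W)$ of maps on $\Omega$ is \emph{descending} if, for every $x\ne o$, there is $x'\in\Omega$ with $h(x')<h(x)$ such that $U(x')=U(x)$ or $W(x')=W(x)$.
\end{definition}

In other words, every edge other than $o$ touches a lower edge. Fix $\pi:\Omega\to(0,\infty)$ with $\pi(o)=1$. For $t\in(0,1)$, define a probability on $\Omega$ by
\begin{equation}\label{e:weights}
P_t(x):=\frac{\pi(x)}{Z_t}\,t^{\,\beta^{h(x)}-1},\qquad\beta:=\frac2{p-1}.
\end{equation}
Since $\beta\ge2$, we have $Z_t\to1$ and $P_t(o)\to1$ as $t\to0$.

\begin{proposition}\label{p:gap}
As $t\to0$, the coefficient $\rho_p(U,W)$ computed under $P_t$ tends to zero, uniformly over all descending pairs $(U,W)$.
\end{proposition}

\begin{proof}
Let $f$ be a function of $U$ and $g$ a function of $W$, both regarded as functions on $\Omega$. Assume first that $f(o)=g(o)=0$. Fix $x\ne o$ and take $x'$ as in the definition, say with $U(x')=U(x)$; the other case is symmetric. Then
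\[
|f(x)|=|f(x')|\le P_t(x')^{-1/p}\|f\|_p,\qquad|g(x)|\le P_t(x)^{-1/p}\|g\|_p,
\]
and therefore
\[
P_t(x)\,|f(x)g(x)|\le\bigg(\frac{P_t(x)^{p-1}}{P_t(x')}\bigg)^{1/p}\|f\|_p\|g\|_p .
\]
Put $j=h(x)\ge1$. Since $h(x')\le j-1$, the exponent of $t$ in $P_t(x)^{p-1}/P_t(x')$ is at least
\[
(p-1)(\beta^j-1)-(\beta^{j-1}-1)=\beta^{j-1}+2-p\ge1 .
\]
Summing over $x$ gives $|\E fg|\le Ct^{1/p}\|f\|_p\|g\|_p$, where $C$ depends only on $\Omega$, $\pi$ and $p$. By H\"older's inequality, $|\E f|\le(1-P_t(o))^{1-1/p}\|f\|_p$, and likewise for $g$.

For general $f,g$, subtract the constants $f(o)$ and $g(o)$. This does not change the covariance. If $P_t(o)\ge1/2$, then $|f(o)|\le2\|f\|_p$, so each norm is at most tripled. Thus, for small $t$,
\[
\rho_p(U,W)\le9\Big(Ct^{1/p}+(1-P_t(o))^{2-2/p}\Big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Words with zero sum}\label{ss:words}
Fix $\ell\ge1$ and a probability vector $(\pi_s)$ on $\{\pm1,\dots,\pm\ell\}$. Let
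\[
\Omega_0:=\{x\in\{-1,0,1\}^\ell:x_1+\dots+x_\ell=0\}.
\]
For $x\in\Omega_0$, set
\[
F_i(x):=x_1+\dots+x_i,\qquad h(x):=\sum_{i=1}^\ell|F_i(x)|\le\ell^2,\qquad\pi(x):=1 .
\]
For each $s$ with $\pi_s>0$, let $y^s$ be the word whose first $|s|$ letters equal the sign of $s$ and whose other letters vanish. Set $h(y^s):=\ell^2+1$ and $\pi(y^s):=\pi_s$. Let $\Omega$ consist of $\Omega_0$ and the words $y^s$. The only word of height zero is $o=(0,\dots,0)$.

\begin{lemma}\label{l:descent}
If $A,B\subseteq\{1,\dots,\ell\}$ and $\dist(A,B)\ge2$, then the restrictions $x\mapsto x|_A$ and $x\mapsto x|_B$ form a descending pair.
\end{lemma}

\begin{proof}
Let $x=y^s$. One of the two disjoint sets, say $A$, has at most $\ell/2$ elements. Then $|\sum_{i\in A}x_i|\le\ell-|A|$, so $x|_A$ extends to a word $x'\in\Omega_0$. This word has smaller height.

Now let $x\in\Omega_0\setminus\{o\}$. By the symmetry $x\mapsto-x$ of $\Omega_0$, we may assume that $\max_iF_i(x)\ge1$. Let $i$ be the first index attaining this maximum. Then $x_i=1$. Moreover $i<\ell$, because $F_\ell(x)=0$, and $x_{i+1}\in\{-1,0\}$ by maximality. Define $x'$ by
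\[
x'_i:=0,\qquad x'_{i+1}:=x_{i+1}+1,\qquad x'_j:=x_j\quad(j\ne i,i+1).
\]
Then $x'\in\Omega_0$. The partial sum $F_i$ has decreased by one and the others are unchanged, so $h(x')=h(x)-1$. Finally, $\{i,i+1\}$ cannot meet both $A$ and $B$. Hence $x'$ agrees with $x$ on one of these sets.
\end{proof}

Let $Z=(Z_1,\dots,Z_\ell)$ be a random word with law \eqref{e:weights}, which we call a \emph{block}. Write $\Sigma:=Z_1+\dots+Z_\ell$. By Proposition~\ref{p:gap} and Lemma~\ref{l:descent}, there are numbers $\eta_t\to0$, as $t\to0$, such that
\begin{equation}\label{e:block}
\P(Z\ne o)\le\eta_t,\qquad\rho_p(Z|_A,Z|_B)\le\eta_t\quad\text{whenever }\dist(A,B)\ge2 .
\end{equation}
All the words $y^s$ have the same height. Hence there are numbers $0<\delta_t\le\eta_t$ such that
\begin{equation}\label{e:sum}
\P(\Sigma=s)=\delta_t\,\pi_s\quad(s\ne0),\qquad\P(\Sigma=0)=1-\delta_t .
\end{equation}

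\subsection{Independent blocks}
For $p=2$, the next lemma is the classical tensorization of maximal correlation \cite{CF,Wit}. Its proof is modelled on the usual induction for two-function hypercontractivity.

\begin{lemma}\label{l:tensor}
Let $(U_j,W_j)$, $1\le j\le N$, be independent pairs with $\rho_p(U_j,W_j)\le\eta\le p-1$ for every $j$. Then
\[
\rho_p\big((U_j)_{j\le N},(W_j)_{j\le N}\big)\le\frac\eta{p-1}.
\]
\end{lemma}

\begin{proof}
Let $f$ and $g$ be bounded functions of $(U_j)$ and $(W_j)$, respectively. We show by induction on $N$ that
\begin{equation}\label{e:ind}
|\Cov(f,g)|\le\frac\eta{p-1}\big(\|f\|_p^2-(\E f)^2\big)^{1/2}\big(\|g\|_p^2-(\E g)^2\big)^{1/2}.
\end{equation}
The case $N=0$ is trivial. Since $\eta\le p-1$, inequality \eqref{e:ind} and Cauchy--Schwarz in $\R^2$ give
\begin{equation}\label{e:hyper}
|\E fg|\le\|f\|_p\|g\|_p .
\end{equation}
We may therefore use \eqref{e:hyper} for functions of fewer than $N$ pairs.

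Put $d_j:=\E[f|U_{\le j}]-\E[f|U_{<j}]$ and $e_j:=\E[g|W_{\le j}]-\E[g|W_{<j}]$. By independence of the pairs, these are also the martingale differences of $f$ and $g$ for the filtration generated by the pairs. Hence $\Cov(f,g)=\sum_j\E d_je_j$. Given the first $j-1$ pairs, $d_j$ is a centered function of $U_j$ and $e_j$ is a centered function of $W_j$. Thus
\[
|\E d_je_j|\le\eta\,\E\Big[\E\big[|d_j|^p\big|U_{<j}\big]^{1/p}\;\E\big[|e_j|^p\big|W_{<j}\big]^{1/p}\Big]\le\eta\,\|d_j\|_p\|e_j\|_p,
\]
where the last step is \eqref{e:hyper} for $j-1$ pairs. Iterating Theorem~\ref{t:RX} gives
\[
(p-1)\sum_j\|d_j\|_p^2\le\|f\|_p^2-(\E f)^2,
\]
and similarly for $g$. Cauchy--Schwarz now yields \eqref{e:ind}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}
We prove here everything except the assertion on stationarity.

\smallskip
\emph{Step 1: discretizing the limit.} By Kolmogorov's representation \cite{GK}, the characteristic function of $\nu$ is
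\[
\exp\int\frac{e^{iux}-1-iux}{x^2}\,K(dx),
\]
where $K$ is a measure of total mass at most one. Define a probability measure $K_n$ as follows. Move the mass of $K$ at each $x\in[-n,n]$ to a nearest nonzero multiple of $1/n$, discard the mass outside $[-n,n]$, and place the missing mass at the point $n$. Then $K_n\to K$ vaguely. The integrand above is continuous and vanishes at infinity. Hence the laws $\nu_n\in\mathcal I$ associated with $K_n$ converge weakly to $\nu$. Each $\nu_n$ is a centered compound Poisson law with variance one.

\smallskip
\emph{Step 2: the $n$th row.} Fix $n$. In Section~\ref{ss:words}, take
\[
\ell:=n^2,\qquad\lambda:=\int x^{-2}K_n(dx),\qquad\pi_s:=\lambda^{-1}(n/s)^2K_n(\{s/n\}).
\]
Concatenate $N:=\lceil\lambda/\delta_t\rceil$ independent blocks into a word $(\zeta_1,\dots,\zeta_{N\ell})$, and let $T:=n^{-1}\sum_i\zeta_i$. By \eqref{e:sum},
\[
\E e^{iuT}=\Big(1+\delta_t\sum_s\pi_s(e^{ius/n}-1)\Big)^N .
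\]
As $t\to0$ we have $\delta_t\to0$ and $N\delta_t\to\lambda$. It follows that
\begin{equation}\label{e:poisson}
T-\E T\xrightarrow{d}\nu_n,\qquad\Var T\to\lambda\sum_s\pi_s(s/n)^2=1 .
\end{equation}
Choose $t=t_n$ so small that the following three conditions hold:
\begin{enumerate}
\item[(a)] $1/2\le\Var T\le2$;
\item[(b)] the law of $(T-\E T)/\sqrt{\Var T}$ is within L\'evy distance $1/n$ of $\nu_n$;
\item[(c)] $\eta_t\le(p-1)\min\{1/n,\,r(2),\dots,r(2\ell)\}$.
\end{enumerate}
Finally, set
\[
X_{ni}:=\frac{\zeta_i-\E\zeta_i}{n\sqrt{\Var T}},\qquad1\le i\le N\ell .
\]

\smallskip
\emph{Step 3: verification.} We have $\sigma_n=1$. By (a), $|X_{ni}|\le4/n$, which is (i). By (b) and Step~1, $S_n\xrightarrow{d}\nu$, which is (iii).

Let $A,B$ be sets of indices at distance at least $2$. Apply Lemma~\ref{l:tensor}, with $U_j$ and $W_j$ the restrictions of the $j$th block to $A$ and $B$. By \eqref{e:block} and (c),
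\[
\rho^*_{p,n}(2)\le\min\{1/n,\,r(2),\dots,r(2\ell)\}.
\]
If $k\ge\ell$, no block meets two sets at distance at least $k$, so $\rho^*_{p,n}(k)=0$. As $\rho^*_{p,n}(k)$ is nonincreasing in $k$, this proves (ii).\qed

\subsection{Proof of Corollary~\ref{c:seq}}
Let $\nu$ be the centered Poisson law with parameter one. In the construction above, the centered word $(\zeta_i-\E\zeta_i)_i$ of the $n$th row has letters in $[-2,2]$, and its sum has variance $v_n\ge n^2/2$. Choose $n_1<n_2<\cdots$ such that $v_{n_1}+\dots+v_{n_{j-1}}=o(v_{n_j})$. Let $(\xi_i)$ be the concatenation of independent copies of the centered words with these indices.

The variance of a partial sum is at least the sum of the variances of the words it has completed, so it diverges. At the end of the $j$th word, the previous words are negligible in $L^2$ after standardization. This gives (ii).

For (i), consider two finite sets at distance at least $k\ge2$. A block meeting both has length $\ell>k$. By \eqref{e:block} and (c), its coefficient is at most $(p-1)\min\{1,r(k)\}$. The other blocks have coefficient zero, and Lemma~\ref{l:tensor} concludes the proof.\qed

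\section{Reducibility on the line}\label{s:line}
We prove Theorem~\ref{t:ID} by a variant of Bernstein's classical blocking argument, in which the blocks are chosen according to their variance.

By \eqref{L}, $\eps_n:=\max_i\|X_{ni}\|_2\to0$. Put $r:=\bar\rho_2^*(k_0)<1$ and $c:=(1-r)/(1+r)$. Fix $\delta>0$ and an integer $q\ge k_0$. Scan the $n$th row from left to right. End the interval $B_1$ at the first index for which $\|S_n(B_1)\|_2\ge\delta$, skip a gap of $q$ indices, start $B_2$, and continue in the same way. Call an interval \emph{complete} if it reaches the threshold $\delta$; only the last one can fail to do so. Every interval satisfies
\begin{equation}\label{e:small}
\|S_n(B_j)\|_2\le\delta+\eps_n .
\end{equation}

Let $m:=\lfloor4/(c\delta^2)\rfloor+1$, and let $n$ be so large that $mq\eps_n\le1$. Suppose that there are $m$ complete intervals, and let $R$ be the sum of all variables after the $m$th gap. The sums $S_n(B_1),\dots,S_n(B_m),R$ involve sets of indices at mutual distance greater than $q$. Lemma~\ref{l:bradley} therefore gives
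\[
cm\delta^2\le\Big\|\sum_{j\le m}S_n(B_j)+R\Big\|_2^2\le(1+mq\eps_n)^2\le4,
\]
which contradicts the choice of $m$. So there are at most $m$ intervals and at most $m$ gaps. In particular,
\begin{equation}\label{e:gaps}
\Big\|S_n-\sum_jS_n(B_j)\Big\|_2\le mq\eps_n .
\end{equation}

The Volkonskii--Rozanov inequality \cite{VR} states that $|\E fg-\E f\,\E g|\le16\,\alpha_{0,0}(\sigma(f),\sigma(g))$ for complex random variables $f,g$ of modulus at most one. Applying it repeatedly, we get
\begin{equation}\label{e:factor}
\Big|\E\prod_je^{iuS_n(B_j)}-\prod_j\E e^{iuS_n(B_j)}\Big|\le16\,m\,\bar\alpha_{0,0}(q).
\end{equation}
For each $\delta$, choose $q=q(\delta)\ge k_0$ with $m\,\bar\alpha_{0,0}(q)\le\delta$. Then let $\delta=\delta_n\to0$ so slowly that $mq\eps_n\to0$. Estimates \eqref{e:gaps}, \eqref{e:small} and \eqref{e:factor} give the three conditions of Definition~\ref{d:red}.

Every limit law is therefore infinitely divisible. Since $\E S_n=0$ and $\E S_n^2=1$, it has mean zero by uniform integrability, and variance at most one by Fatou's lemma. Conversely, every element of $\mathcal I$ occurs, by Theorem~\ref{t:main} with $r(k)=2^{-k}$.\qed

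\section{Irreducibility via spectral gaps}\label{s:gap}
We prove Theorem~\ref{t:graph}. Let $G=(V,\mathcal E)$ be a connected graph with $N\ge2$ vertices, maximal degree $d$ and spectral gap $\mu_2$. Orient its edges arbitrarily. For $\theta\in\R^{\mathcal E}$, let $\dv\theta(v)$ be the sum of $\theta$ over the edges leaving $v$, minus its sum over the edges entering $v$. Then $\sum_v\dv\theta(v)=0$. We write $|\cdot|$ for Euclidean norms.

\begin{lemma}\label{l:flow}
If $A\subseteq V$ has at most $N/2$ elements, there is $\theta\in\R^{\mathcal E}$ such that $\dv\theta=1/N$ on $A$ and $|\theta|^2\le1/(N\mu_2)$.
\end{lemma}

\begin{proof}
Let $b:V\to\R$ equal $1/N$ on $A$ and be constant on $V\setminus A$, with $\sum_vb(v)=0$. Then $\max_v|b(v)|\le1/N$, so $|b|^2\le1/N$. For $u:V\to\R$, let $\nabla u$ be the difference of $u$ between the tail and the head of each edge. Since $G$ is connected, there is $u$ with $\sum_vu(v)=0$ and $\dv\nabla u=b$. Put $\theta:=\nabla u$. The variational formula for $\mu_2$ gives
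\[
|\theta|^2\ge\mu_2\min_{c\in\R}\sum_v\deg(v)(u(v)-c)^2\ge\mu_2|u|^2 .
\]
Hence $|\theta|^2=\langle u,b\rangle\le\mu_2^{-1/2}|\theta|\,|b|$, and the bound follows.
\end{proof}

Let $Y$ be a centered random variable with variance one and finitely many values. Put $M:=\|Y\|_\infty$, and let $w>0$ be the mass of its smallest atom. Independently of $Y$, let $F=(F_e)_{e\in\mathcal E}$ be i.i.d.\ with density $\cos^2(\pi x/2)$ on $[-1,1]$. For $\eps>0$, define
\[
X_v:=\eps\dv F(v)+Y/N,\qquad v\in V.
\]
These variables are centered, $|X_v|\le\eps d+M/N$, and $\sum_vX_v=Y$.

\begin{proposition}\label{p:hide}
If $\dist(A,B)\ge2$, then
\[
\rho_p(X|_A,X|_B)\le w^{-1/p}\bigg(\frac{2\pi M}{\eps\sqrt{N\mu_2}}\bigg)^{1-1/p}.
\]
\end{proposition}

\begin{proof}
By symmetry, assume that $A$ has at most $N/2$ elements, and take $\theta$ from Lemma~\ref{l:flow}. On $A$ we have $X=\eps\dv(F+Y\theta/\eps)$.

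The square root of the density of $F_e$ is absolutely continuous on $\R$, and its derivative has squared $L^2$ norm $\pi^2/4$. Hence the Hellinger affinity between the laws of $F_e$ and $F_e+a$ is at least $1-\pi^2a^2/8$. Affinities multiply over independent coordinates, and the total variation distance is at most $\sqrt{2(1-\text{affinity})}$. So, for $z\in\R^{\mathcal E}$, the laws of $F$ and $F+z$ are at total variation distance at most $\pi|z|/2$. It follows that any two conditional laws of $X|_A$ given $Y=y$ are at distance at most
\[
\tau:=\frac{\pi M}{\eps\sqrt{N\mu_2}} .
\]

Let $L_y$ be the density of the conditional law of $X|_A$ given $Y=y$ with respect to its unconditional law. Then $\E|L_y-1|\le2\tau$ and $|L_y-1|\le1/w$. With $p'=p/(p-1)$, this gives $\|L_y-1\|_{p'}\le w^{-1/p}(2\tau)^{1/p'}$. Thus, for a bounded function $f$ of $X|_A$,
\[
\big|\E[f|Y=y]-\E f\big|=|\E f(L_y-1)|\le w^{-1/p}(2\tau)^{1/p'}\|f\|_p .
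\]
No edge touches both $A$ and $B$, so $X|_A$ and $X|_B$ are independent given $Y$. For a bounded function $g$ of $X|_B$, we obtain
\[
|\Cov(f,g)|=\big|\E\big[(\E[f|Y]-\E f)\,\E[g|Y]\big]\big|\le w^{-1/p}(2\tau)^{1/p'}\|f\|_p\|g\|_1 .
\]
Since $\|g\|_1\le\|g\|_p$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
Choose centered, finitely valued random variables $Y_m$ with variance one such that $Y_m\xrightarrow{d}\nu$. For instance, take conditional expectations of a variable with law $\nu$ on finer and finer finite partitions. Then restore the missing variance by adding an independent, symmetric, three-valued variable that vanishes with probability tending to one.

Apply the construction to $G_n$, with $Y=Y_m$ and $\eps=1/m$. For fixed $m$, the bound in Proposition~\ref{p:hide} and the ratio $M/|V_n|$ tend to zero as $n\to\infty$, by \eqref{e:gap}. They still do if $m=m_n\to\infty$ slowly enough. Then $\max_v\|X_{nv}\|_\infty\to0$, $\rho^*_{p,n}(2)\to0$, and $S_n=Y_{m_n}\xrightarrow{d}\nu$. The last assertion of the theorem follows from the observation after Definition~\ref{d:red}.
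\end{proof}

\appendix
\section{Stationary rows}\label{app}
We complete the proof of Theorem~\ref{t:main} for $p=2$. Fix $n$, and let $\ell,\lambda,(\pi_s)$ be as in Section~\ref{ss:proof}. Let $(Z^{(j)})_{j\in\Z}$ be independent blocks, with sums $\Sigma_j$. Let $\omega=(\omega_j)_{j\in\Z}$ be i.i.d.\ uniform signs, independent of the blocks. Set
\[
M_j:=\mathbf 1\{\omega_j=1,\ \omega_{j+1}=\dots=\omega_{j+\ell-1}=-1\},\qquad
\zeta_i:=\sum_{j=i-\ell+1}^iM_j\,Z^{(j)}_{i-j+1}.
\]
The intervals $I_j:=\{j,\dots,j+\ell-1\}$ with $M_j=1$ are disjoint, so $\zeta_i\in\{-1,0,1\}$. The sequence $(\zeta_i)$ is strictly stationary, and subfamilies at distance at least $2\ell$ are independent.

\smallskip
\emph{Mixing.} Let $f,g$ be centered functions of two finite subfamilies at distance at least $2$, with $\|f\|_2=\|g\|_2=1$. Given $\omega$, the sequence consists of independent blocks and zeros. By \eqref{e:block} and Lemma~\ref{l:tensor},
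\[
|\E\Cov(f,g\,|\,\omega)|\le\eta_t .
\]
Let $R$ be the union of the intervals $I_j$ such that $Z^{(j)}\ne o$. This random set is independent of $\omega$, and $\P(i\in R)\le\ell\eta_t$ for every $i$. Moreover, $(\zeta_i)$ is measurable for the $\sigma$-field $\mathcal G$ generated by the blocks and by $\omega|_R$.

The function $\phi:=\E[f|\omega]$ is centered and depends on finitely many signs. Write its Walsh expansion as $\phi=\sum_{Q\ne\emptyset}\hat\phi(Q)\prod_{i\in Q}\omega_i$. Then
\[
\|\E[\phi|\mathcal G]\|_2^2=\sum_{Q\neq\emptyset}\hat\phi(Q)^2\,\P(Q\subseteq R)\le\ell\eta_t\|\phi\|_2^2 .
\]
Since $\|\phi\|_2^2=\E[f\phi]=\E\big[f\,\E[\phi|\mathcal G]\big]$, we deduce that $\|\phi\|_2^2\le\ell\eta_t$. The same bound holds for $\E[g|\omega]$. Therefore
\[
|\E fg|\le(\ell+1)\eta_t .
\]

\smallskip
\emph{The sum.} Let $N:=\lceil2^\ell\lambda/\delta_t\rceil$ and $T:=n^{-1}(\zeta_1+\dots+\zeta_N)$. Then
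\[
nT=\sum_{j=1}^{N-\ell+1}M_j\Sigma_j+D,
\]
where $D$ comes from the blocks that straddle the endpoints. We have $|D|\le2\ell$ and $\P(D\ne0)\le2\ell\eta_t$, so $D\to0$ in $L^2$ as $t\to0$.

The number $J:=\sum_{j=1}^{N-\ell+1}M_j$ of terms is independent of the $\Sigma_j$. It satisfies $\delta_t\E J\to\lambda$ and $\Var(\delta_tJ)\le2\ell N\delta_t^2\to0$. By conditioning on $\omega$ and using \eqref{e:sum}, we see that \eqref{e:poisson} holds for this $T$ as well.

Choose $t$ so small that conditions (a) and (b) of Section~\ref{ss:proof} hold, and that (c) holds with $(\ell+1)\eta_t$ in place of $\eta_t$. The row $X_{ni}:=(\zeta_i-\E\zeta_i)/(n\sqrt{\Var T})$, $1\le i\le N$, then has all the required properties.\qed

\begin{thebibliography}{99}
\bibitem{Ariz} O.~Arizmendi. Convergence of the fourth moment and infinite divisibility. \emph{Probab. Math. Statist.}, 33:201--212, 2013.

\bibitem{Bra87} R.~C. Bradley. The central limit question under $\rho$-mixing. \emph{Rocky Mountain J. Math.}, 17:95--114, 1987.

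\bibitem{Bra92} R.~C. Bradley. On the spectral density and asymptotic normality of weakly dependent random fields. \emph{J. Theoret. Probab.}, 5:355--373, 1992.

\bibitem{Bra05} R.~C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.}, 2:107--144, 2005.

\bibitem{BB} R.~C. Bradley and W.~Bryc. Multilinear forms and measures of dependence between random variables. \emph{J. Multivariate Anal.}, 16:335--367, 1985.

\bibitem{CCP} F.~Caravenna, F.~Cottini, and G.~Peccati. On irreducible central limit theorems. arXiv:2510.00748, 2025.

\bibitem{CF} P.~Cs\'aki and J.~Fischer. On the general notion of maximal correlation. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:27--51, 1963.

\bibitem{GK} B.~V. Gnedenko and A.~N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{Herr} N.~Herrndorf. Stationary strongly mixing sequences not satisfying the central limit theorem. \emph{Ann. Probab.}, 11:809--813, 1983.

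\bibitem{HS} R.~Holley and D.~Stroock. Simulated annealing via Sobolev inequalities. \emph{Comm. Math. Phys.}, 115:553--569, 1988.

\bibitem{Jan21} S.~Janson. A central limit theorem for $m$-dependent variables. arXiv:2108.12263, 2021.

\bibitem{JPR} S.~Janson, L.~Pratelli, and P.~Rigo. Quantitative bounds in the central limit theorem for $m$-dependent random variables. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 21, 2024.

\bibitem{Orey} S.~Orey. A central limit theorem for $m$-dependent random variables. \emph{Duke Math. J.}, 25:543--546, 1958.

\bibitem{Pel} M.~Peligrad. On the asymptotic normality of sequences of weak dependent random variables. \emph{J. Theoret. Probab.}, 9:703--715, 1996.

\bibitem{RX} \'E.~Ricard and Q.~Xu. A noncommutative martingale convexity inequality. \emph{Ann. Probab.}, 44:867--882, 2016.

\bibitem{Utev} S.~A. Utev. On the central limit theorem for $\varphi$-mixing arrays of random variables. \emph{Theory Probab. Appl.}, 35:131--139, 1990.

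\bibitem{VR} V.~A. Volkonskii and Yu.~A. Rozanov. Some limit theorems for random functions. I. \emph{Theory Probab. Appl.}, 4:178--197, 1959.

\bibitem{Wit} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28:100--113, 1975.
\end{thebibliography}

\end{document}
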